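\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,times,microtype}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\RRP}{\mathsf{RRP}}

\title{\bf Dynamic Edge Orientation in Sublogarithmic Worst-Case Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study dynamic edge orientation, where the edges of an $n$-vertex graph of arboricity at most $\alpha$ are inserted and deleted one at a time and must be kept oriented with small out-degree. With amortization, out-degree $O(\alpha\log n/t)$ can be maintained at cost $O(t)$ per update, as shown by Kowalik for $t=1$ and by He, Tang, and Zeh in general. We ask whether this trade-off survives when every single update must be fast. We present \emph{Round-Robin Pushing}, a deterministic algorithm that, for every fixed $\eps>0$ and every $1\le t\le\log^{1-\eps}n$, maintains out-degree $O(\alpha\log n/t)$ in $O(t)$ worst-case time per update. For constant update time, this improves the $O(\alpha\log^2n)$ out-degree of Berglin and Brodal to $O(\alpha\log n)$. For constant arboricity, it makes both the out-degree and the worst-case update time $O(\sqrt{\log n})$; to our knowledge, no earlier algorithm makes both sublogarithmic. For larger $t$, we obtain the trade-off up to powers of $\log\log n$. As a consequence, a maximal matching in a planar graph can be maintained deterministically in $O(\sqrt{\log n})$ worst-case time per update.
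\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a service that stores a large sparse network whose links appear and disappear. Whenever a node changes state, its neighbors should be able to find out, but a node may have too many neighbors to notify them all. A standard remedy makes one endpoint responsible for each link, in such a way that no node is responsible for many links. A node then writes to the links it is responsible for and reads from those same links; its remaining neighbors do the rest. As the network changes, responsibilities must be reassigned. If the service has a deadline for each request, this work must be small for every change, and not merely on average.

The \emph{dynamic edge orientation} problem captures this task \cite{BF99}. Edges are inserted and deleted one at a time, and the algorithm maintains a direction for each edge, which it may later \emph{flip}. The goal is to keep both the maximum out-degree and the update time small. Sparsity is measured by the \emph{arboricity} $\alpha$, the least number of forests that cover the edges. For example, planar graphs have arboricity at most three. Each individual graph has an orientation of out-degree at most $\alpha$, but keeping the out-degree this low can require many flips.

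What is known depends on how the cost is measured. With \emph{amortized} bounds, Brodal and Fagerberg \cite{BF99} obtain out-degree $O(\alpha)$ with $O(\log n)$ flips per update, and Kowalik \cite{Kow07} obtains out-degree $O(\alpha\log n)$ with $O(1)$ flips. He, Tang, and Zeh \cite{HTZ14} interpolate between the two, obtaining out-degree $O(\alpha\log n/t)$ with $O(t)$ flips. In these algorithms, however, one update can start a long cascade of flips.

With \emph{worst-case} bounds, the guarantees are weaker. For constant arboricity, Kopelowitz, Krauthgamer, Porat, and Solomon \cite{KKPS14} make both quantities $O(\log n)$. Berglin and Brodal \cite{BB20} reduce the update time to $O(\sqrt{\log n})$ with out-degree $O(\alpha\log n)$, and to $O(1)$ with out-degree $O(\alpha\log^2n)$. These out-degrees exceed their amortized counterparts by factors of $\sqrt{\log n}$ and $\log n$, respectively. This gap raises the question that we address:
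\begin{quote}
\emph{Can the amortized trade-off between out-degree and sublogarithmic update time be achieved in the worst case?}
\end{quote}

\subsection{Our Results}

We answer this question affirmatively for every update time up to $\log^{1-\eps}n$. Our algorithm is deterministic, uses linear space, and does not need to know $\alpha$. Table~\ref{tab:results} compares the guarantees.

\paragraph{The worst-case trade-off (Section~\ref{sec:main}).}
We present \emph{Round-Robin Pushing} ($\RRP$). It splits each edge into tokens and repeatedly moves one token away from a most loaded vertex, cycling through that vertex's edges. For every fixed $\eps>0$ and $1\le t\le\log^{1-\eps}n$, it maintains out-degree $O(\alpha\log n/t)$ in worst-case time $O(t)$ (Theorem~\ref{thm:main}). With one token per edge, $\RRP$ is the greedy algorithm of Berglin and Brodal, so their algorithm already achieves Kowalik's bound in the worst case. Taking $t=\lceil\sqrt{\log n}\,\rceil$ gives out-degree $O(\alpha\sqrt{\log n})$ in time $O(\sqrt{\log n})$.

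\paragraph{A reduction to offline schedules (Sections~\ref{sec:main} and~\ref{sec:offline}).}
The trade-off follows from a general reduction (Theorem~\ref{thm:reduction}). It turns the existence of an offline sequence of orientations with few flips \emph{in total} into a bound for $\RRP$ that holds after \emph{every} update. The out-degree of the offline solution is never multiplied by $\log n$; only the arboricity is. We apply the reduction to an offline solution with out-degree $O(\alpha\log^\eps n)$ and a constant number of flips per update (Lemma~\ref{lem:offline}).

\paragraph{Maximal matching (Section~\ref{sec:matching}).}
For $\alpha\le\log^{1-\eps}n$, we maintain a maximal matching deterministically in worst-case time $O(\sqrt{\alpha\log n})$ (Corollary~\ref{cor:matching}). For constant arboricity, this improves the $O(\log n)$ worst-case bound of \cite{KKPS14,BB20} and matches the amortized bound of \cite{HTZ14}.

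\subsection{Related Work}

\paragraph{Greedy orientation.}
The closest work is that of Berglin and Brodal \cite{BB20}. After each update, their algorithm repeatedly flips the oldest out-edge of a vertex of maximum out-degree. They compare it with an offline solution through a counter game. For a constant number of flips, this comparison multiplies the offline out-degree by $\log n$. We keep their greedy rule and their queues, but analyze short periods of high load separately. Within each period, we use a fixed orientation for the edges that were present at its start, and an offline solution only for the edges inserted later. Bounding a greedy rule through nested periods is familiar from cup games \cite{DS87,LO88}.

\paragraph{Offline comparisons.}
Counting the edges on which an algorithm disagrees with an offline solution is due to Brodal and Fagerberg \cite{BF99}, and we use this potential for the recently inserted edges. The offline solutions of \cite{BF99,Kow07,HTZ14} treat edges at different time scales separately. Lemma~\ref{lem:offline} starts from the same idea and adds a rule for merging scales at overloaded vertices.

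\paragraph{Splitting edges.}
Replacing each edge by parallel copies, and rounding by majority, is standard in algorithms for densest subgraph and near-optimal orientations \cite{SW20,CR22,CCH24}. Those algorithms maintain local optimality conditions, and they achieve out-degree $O(\alpha)$ in polylogarithmic worst-case time. We use the copies to reduce the load that a burst of updates can leave behind, and maintain no local condition.

\paragraph{Randomized algorithms.}
For forests under insertions only, Bender, Kopelowitz, Kuszmaul, Porat, and Stein \cite{BKK21} maintain out-degree three with $O(\log\log n)$ flips per insertion with high probability, although their worst-case running time is $O(\log n\log\log n)$. Solomon \cite{Sol16} maintains a maximal matching in general graphs in constant expected amortized time against an oblivious adversary. Our bounds hold for each update, including when updates depend on the algorithm's earlier output.

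\section{Preliminaries}
\label{sec:prelim}

Logarithms are to base two, and $z^+=\max\{z,0\}$. We write $O_\eps(\cdot)$ when the hidden constant depends only on $\eps$. There are $n\ge4$ vertices and initially no edges. An \emph{update} inserts or deletes one edge. Reinserting a deleted pair of vertices creates a different edge. At all times, the graph is simple and has arboricity at most $\alpha$, where $1\le\alpha\le n$ is an integer. Directing each forest toward its roots shows that such a graph has an orientation of out-degree at most $\alpha$.

\paragraph{Explicit orientations.}
Each edge has a record that stores its tail, and each vertex has a list of its out-edges. An insertion returns a pointer to the new record, and a deletion is specified by that pointer. We allow $O(n)$ time for initialization.

\paragraph{Offline schedules.}
Consider a sequence of $m$ updates starting from the empty graph. A \emph{$(\delta,f)$-schedule} specifies an orientation of out-degree at most $\delta$ after each update, with at most $fm$ flips in total. Choosing the first direction of an inserted edge is not a flip. A schedule may depend on the whole sequence. We use schedules only in the analysis.

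\begin{table}[t]
\caption{Out-degree and cost per update. Amortized rows count flips, and worst-case rows bound the running time. The constant $\eps>0$ is fixed.}
\label{tab:results}
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Out-degree & Cost per update & Reference and conditions\\
\midrule
\multicolumn{3}{@{}l}{\emph{Amortized guarantees}}\\
$O(\alpha)$ & $O(\log n)$ & \cite{BF99}\\
$O(\alpha\log n)$ & $O(1)$ & \cite{Kow07}\\
$O(\alpha\log n/t)$ & $O(t)$ & \cite{HTZ14}; $1\le t\le\log n$\\
\midrule
\multicolumn{3}{@{}l}{\emph{Earlier worst-case guarantees}}\\
$O(\log n)$ & $O(\log n)$ & \cite{KKPS14}; constant $\alpha$\\
$O(\alpha+\log n)$ & $O(\log n)$ & \cite{BB20}\\
$O(\alpha\log n)$ & $O(\sqrt{\log n})$ & \cite{BB20}\\
$O(\alpha\log^2n)$ & $O(1)$ & \cite{BB20}\\
\midrule
\multicolumn{3}{@{}l}{\emph{Our worst-case guarantees (Theorem~\ref{thm:main})}}\\
$O(\alpha\sqrt{\log n})$ & $O(\sqrt{\log n})$ & \\
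$O(\alpha\log n)$ & $O(1)$ & \\
$O(\alpha\log n/t)$ & $O(t)$ & $1\le t\le\log^{1-\eps}n$\\
\bottomrule
\end{tabular}
\end{table}

\section{Worst-Case Orientation via Round-Robin Pushing}
\label{sec:main}

$\RRP$ has two positive integer parameters, $b$ and $K$. Each edge carries $b$ \emph{tokens}, which are divided between its endpoints. The \emph{load} $\ell(v)$ is the total number of tokens held by $v$. Each vertex $v$ keeps a queue $Q_v$ of the edges of which it holds at least one token. A \emph{push} moves one token across an edge, and $\RRP$ makes $K$ pushes after each update.

\begin{algorithm}[htb]
\caption{Round-Robin Pushing ($\RRP$)}
\label{alg:rrp}
\begin{algorithmic}[1]
\Require Positive integers $b$ and $K$.
\For{each update}
  \If{the update inserts $e=\{u,v\}$}
    \State Give all $b$ tokens of $e$ to $u$, and append $e$ to $Q_u$.
  \Else
    \State Remove the tokens and queue entries of the deleted edge.
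  \EndIf
  \For{$K$ iterations, provided that the graph has an edge}
    \State Choose a vertex $u$ of maximum load, and remove the front edge $e=\{u,v\}$ from $Q_u$.
    \State Move one token of $e$ from $u$ to $v$.
    \State If $u$ still holds a token of $e$, append $e$ to $Q_u$.
    \State If $e$ is not in $Q_v$, append it to $Q_v$.
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

An edge is directed out of the endpoint that holds more of its tokens, with ties broken by vertex index. Thus, the out-degree of $v$ is at most $2\ell(v)/b$. Each update takes $O(b+K)$ time and causes at most $K$ flips (Appendix~\ref{app:implementation}).

\begin{theorem}
\label{thm:main}
Let $1\le t\le\log n$ be an integer, and set $b=t$. For suitable values of $K$ that do not depend on $\alpha$, the following hold on every update sequence:
\begin{enumerate}
\item[(i)] For every fixed $\eps\in(0,1)$, $\RRP$ maintains out-degree $O_\eps(\alpha\log^\eps n+\alpha\log n/t)$ in worst-case time $O_\eps(t)$ per update.
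\item[(ii)] $\RRP$ maintains out-degree $O(\alpha(\log\log n)^3+\alpha\log n/t)$ in worst-case time $O(t(\log\log n)^3)$ per update.
\end{enumerate}
In particular, the out-degree in (i) is $O_\eps(\alpha\log n/t)$ whenever $t\le\log^{1-\eps}n$.
\end{theorem}

We derive Theorem~\ref{thm:main} in Section~\ref{sec:offline} from the following reduction.

\begin{theorem}
\label{thm:reduction}
Let $\delta\ge\alpha$ and $f\ge0$ be integers. Suppose that every sequence of at most $n^2$ updates that starts from the empty graph and keeps the arboricity at most $\alpha$ has a $(\delta,f)$-schedule. Let $k\ge0$ and $H$ be integers with
\begin{equation}
H\ge8(k+1)\delta\qquad\text{and}\qquad\lfloor H/\alpha\rfloor^k\ge b.
\label{eq:parameters}
\end{equation}
If $K=128(k+1)(f+1)b$, then on update sequences of any length, $\RRP$ maintains out-degree at most
\[
2H+4+\frac{4\alpha\lceil\log n\rceil}{b}.
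\]
\end{theorem}

\begin{proof}[Proof sketch]
Consider a period in which the maximum load stays above some $h\ge bH$. Suppose that it contains $m$ updates, and let $S$ be the set of vertices that push during it. The main step (Lemma~\ref{lem:pushes}) bounds the number of pushes by
\[
O(k+1)\cdot\bigl(\alpha|S|+(f+1)bm\bigr).
\]
The coefficient of $|S|$ involves neither $\delta$ nor $b$. Since the period contains about $Km$ pushes, our choice of $K$ forces $\alpha|S|\ge6bm$.

Apart from deletions, each vertex in $S$ retains a load of at least $h-1$. Hence, at least $5bm$ tokens lie above level $h-2\alpha$ at the end of the period. Pushing from a most loaded vertex creates at most one token above this level, so the others came from insertions. The corresponding period for level $h-2\alpha$ must therefore contain at least $4m$ updates. On the other hand, $|S|\le n$ limits every such period to fewer than $n^2$ updates. We can thus lower the level at most $\lceil\log n\rceil$ times before it reaches $bH$, and the maximum load is $O(bH+\alpha\log n)$. The full proof appears in Appendix~\ref{app:main}.
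\end{proof}

\subsection{Why the order of pushes matters}

Fix an orientation of out-degree at most $\alpha$, and say that each vertex \emph{owns} its out-edges in it. A vertex can receive $\alpha b$ tokens over the edges that it owns. If most vertices in $S$ received and passed on that many, we would only obtain a bound of order $\alpha b|S|$ on the number of pushes. The factor $b$ gained in rounding would then be lost.

Cycling through the queue prevents this. To send $r+1$ tokens over one edge, a heavily loaded vertex must, apart from deletions, send at least $rH$ tokens in total. A receiver owns at most $\alpha$ edges. The traffic per vertex therefore shrinks by a factor of $H/\alpha$ whenever tokens move to the owners of their edges. After $k$ such moves, it has fallen from $\alpha b$ to $\alpha$, which explains the second condition in \eqref{eq:parameters}.

\section{Offline Schedules with Few Flips}
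\label{sec:offline}

To apply Theorem~\ref{thm:reduction} with time $O(b)$, we need schedules with $f=O(1)$. For sublogarithmic out-degree, we also need $\delta=o(\log n)$ at constant arboricity. The next lemma provides both.

\begin{lemma}
\label{lem:offline}
Let $p$, $B$, and $J$ be positive integers with $B^p\ge J$ and $2^B\ge J$. Every sequence of $m<2^J$ updates that starts from the empty graph and keeps the arboricity at most $\alpha$ has a $(6p\alpha B,\,2p(p+4))$-schedule.
\end{lemma}

Edges with similar lifetimes can be oriented according to occasional snapshots of the graph, which costs $2\alpha$ out-edges per vertex for each of the $J$ scales. We let each vertex keep only its $6\alpha B$ shortest-lived edges. The other edges are grouped into blocks of $B$ scales, and each block shares one sequence of more frequent snapshots. These snapshots cause few flips, because a vertex gives up an edge only if it also has many edges with much shorter lifetimes, and few such edges exist at any time. After $p$ repetitions, only one block remains. Appendix~\ref{app:offline} gives the details.

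\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J=\lfloor2\log n\rfloor+1$, so that $n^2<2^J$. In both parts, we apply Lemma~\ref{lem:offline} and Theorem~\ref{thm:reduction} with $\delta=6p\alpha B$, $f=2p(p+4)$, and $H=8(k+1)\delta$.

For (i), take $p=k=\lceil1/\eps\rceil$ and $B=\max\{\lceil J^{1/p}\rceil,\lceil\log J\rceil\}=O_\eps(\log^\eps n)$. Then $\lfloor H/\alpha\rfloor^k\ge B^p\ge J\ge b$, so \eqref{eq:parameters} holds. Moreover, $H=O_\eps(\alpha\log^\eps n)$ and $K=O_\eps(t)$.

For (ii), take $p=B=k=\lceil\log J\rceil\ge2$. Then $B^p\ge2^B\ge J$ and $\lfloor H/\alpha\rfloor^k\ge2^k\ge b$. Here $H=O(\alpha(\log\log n)^3)$ and $K=O(t(\log\log n)^3)$.

In each case, $K=128(k+1)(f+1)b$ is independent of $\alpha$.
\end{proof}

\section{Maximal Matching}
\label{sec:matching}

The reduction of Neiman and Solomon \cite{NS16} maintains a maximal matching in time proportional to the out-degree plus the cost of maintaining the orientation. We can now balance these two terms below $\log n$ in the worst case.

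\begin{corollary}
\label{cor:matching}
Fix $\eps\in(0,1)$. Given a bound $\alpha\le\log^{1-\eps}n$ on the arboricity, a maximal matching can be maintained deterministically in worst-case time $O_\eps(\sqrt{\alpha\log n})$ per update.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(i) with $\eps/2$ and $t=\lfloor\sqrt{\alpha\log n}\rfloor$. Since $\alpha\log^{\eps/2}n\le\sqrt{\alpha\log n}$, the out-degree $D$ and the update time are both $O_\eps(\sqrt{\alpha\log n})$.

Each vertex keeps a list of its in-edges whose tails are unmatched. A flip changes these lists in constant time. When a vertex becomes matched or unmatched, we update the entries of its out-edges in $O(D)$ time. A vertex can find an unmatched neighbor, if one exists, by checking its list and scanning its out-edges.

After an insertion, we match the endpoints if both are unmatched. After the deletion of a matched edge, each endpoint in turn searches for an unmatched neighbor and is matched to it if there is one. This preserves maximality and uses a constant number of searches and status changes.
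\end{proof}

\section{Conclusion and Future Work}

For update times up to $\log^{1-\eps}n$, the trade-off of Kowalik and of He, Tang, and Zeh holds for every individual update, and a deterministic greedy algorithm attains it. At constant arboricity, this makes both the out-degree and the worst-case time sublogarithmic.

Our results have two limitations. For $t$ closer to $\log n$, Theorem~\ref{thm:main} loses powers of $\log\log n$; in particular, it does not give out-degree $O(\alpha)$. We also prove no lower bound. We leave open whether the product of the out-degree and the worst-case update time can be $o(\log n)$ at constant arboricity, with or without randomization.

\appendix
\numberwithin{equation}{section}

\section{Omitted Proofs in Section~\ref{sec:main}}
\label{app:main}

\subsection{Implementation}
\label{app:implementation}

Queues and out-edge lists are doubly linked. Each edge record stores its two token counts and pointers to its list entries. Vertices of equal load form a doubly linked bucket, and the nonempty buckets form a doubly linked list sorted by load. We can then find a vertex of maximum load, or change a load by one, in constant time. A push takes constant time and changes the direction of at most one edge. An insertion or deletion is carried out as $b$ unit changes of load. The update time is therefore $O(b+K)$, and the space is linear in the current number of vertices and edges.

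\subsection{Windows}

We view an execution as a sequence of \emph{steps}. A step is either an update, which adds or removes all tokens of one edge, or a single push. For an integer $h\ge0$, an \emph{$h$-window} is a nonempty sequence of consecutive steps such that all loads are at most $h$ before its first step, and some load exceeds $h$ after each of its steps.

Every nonempty prefix of an $h$-window is an $h$-window. Since all loads are initially zero, each moment at which some load exceeds $h$ is the end of exactly one $h$-window.

\begin{lemma}
\label{lem:window}
In an $h$-window, every push is made by a vertex of load at least $h$. If the window contains $m$ updates, then at its end
\[
\sum_v(\ell(v)-h)^+\le bm+1.
\]
\end{lemma}

\begin{proof}
A push other than the first step is made by a vertex of load greater than $h$. If the first step is a push, then its receiver had load $h$, and the pushing vertex had maximum load. This proves the first claim.

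The displayed sum starts at zero. An insertion increases it by at most $b$, and a deletion does not increase it. A push by a vertex of load greater than $h$ decreases one term by one and increases another by at most one. A push in the first step increases the sum by at most one.
\end{proof}

For the rest of this appendix, assume the hypotheses of Theorem~\ref{thm:reduction}. Fix an $h$-window with $h\ge bH$. Suppose that it contains $m$ updates and $P$ pushes, and let $S$ be the set of vertices that push in it. Let $\varphi(u,e)$ be the number of times that $u$ pushes a token of $e$ in the window, and let $o(u)=\sum_e\varphi(u,e)$.

An \emph{event at $u$} is a step of the window that is either a push by $u$ or the deletion of an edge incident to $u$. Let $a(u)$ be the number of these events, and let $A=\sum_ua(u)$. Then
\begin{equation}
\sum_u\bigl(a(u)-o(u)\bigr)\le2m\qquad\text{and}\qquad A\le P+2m.
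\label{eq:events}
\end{equation}
Divide the events at $u$, in order, into \emph{rounds} of $H$ events each, where the last round may be shorter.

\begin{lemma}
\label{lem:rounds}
A vertex $u$ pushes each edge at most once per round. Consequently, for every edge $e$ and every integer $r\ge0$,
\begin{equation}
\varphi(u,e)\le1+\frac{a(u)}{H}
\qquad\text{and}\qquad
\sum_{e'}\bigl(\varphi(u,e')-r\bigr)^+\le\bigl(a(u)-rH\bigr)^+.
\label{eq:rounds}
\end{equation}
\end{lemma}

\begin{proof}
Just before $u$ pushes $e$, its load is at least $bH$, so $Q_u$ contains at least $H-1$ other edges. Each of them keeps its place in the queue until $u$ pushes it or it is deleted. The edge $e$ can return to $Q_u$ only at the back. Hence, at least $H-1$ events at $u$ occur strictly between two pushes of $e$ by $u$, and these two pushes lie in different rounds.

There are at most $1+a(u)/H$ rounds, which gives the first inequality. The first $r$ rounds contain at most $r$ pushes of each edge, and the later rounds contain $(a(u)-rH)^+$ events in total. This gives the second.
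\end{proof}

\subsection{Bounding the Number of Pushes}

\begin{lemma}
\label{lem:pushes}
If $m\le n^2$, then
\[
P\le8(k+1)\alpha|S|+14(k+1)(f+1)bm.
\]
\end{lemma}

\begin{proof}
Call an edge \emph{old} if it is present at the start of the window, and \emph{new} if it is inserted during the window. Fix an orientation of the old edges with out-degree at most $\alpha$. The new edges form a dynamic graph that starts empty, has arboricity at most $\alpha$, and undergoes at most $m$ updates. Fix a $(\delta,f)$-schedule for it.

At each moment, the \emph{owner} of an edge is its tail in the corresponding orientation. A push is \emph{outward} if it is made by the owner of the edge, and \emph{homeward} otherwise. Let $U_{\mathrm{old}}$ and $U_{\mathrm{new}}$ count the outward pushes of old and new edges, respectively. Let $N$ count all pushes of new edges.

\paragraph{Outward pushes of old edges.}
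Each vertex owns at most $\alpha$ old edges, and only vertices in $S$ push. By \eqref{eq:rounds},
\begin{equation}
U_{\mathrm{old}}\le\alpha|S|+\frac{\alpha A}{H}.
\label{eq:old}
\end{equation}

\paragraph{Pushes of new edges.}
A vertex \emph{acquires} a new edge when it becomes its owner, either at the insertion or through a flip in the schedule. There are at most $(f+1)m$ acquisitions.

Fix a vertex $u$. Let its first round begin at the start of the window, and let each later round begin just after the last event of the preceding round. If $u$ pushes a new edge outward in some round, then it either owned that edge when the round began or acquired it during the round. It owns no new edge when its first round begins. It has at most $a(u)/H$ later rounds, and owns at most $\delta$ new edges when each of them begins. Lemma~\ref{lem:rounds} therefore gives
\[
U_{\mathrm{new}}\le\frac{\delta A}{H}+(f+1)m.
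\]

Now count the tokens of new edges that are not held by the owner. This number starts at zero and is never negative. An acquisition increases it by at most $b$, and a deletion does not increase it. An outward push of a new edge increases it by one, whereas a homeward push of a new edge decreases it by one. There are thus at most $U_{\mathrm{new}}+(f+1)bm$ homeward pushes of new edges, and
\begin{equation}
N\le2U_{\mathrm{new}}+(f+1)bm\le\frac{2\delta A}{H}+3(f+1)bm.
\label{eq:new}
\end{equation}

\paragraph{Conservation of tokens.}
A vertex $v\in S$ starts with load at most $h$, and has load at least $h-1$ just after its last push. Hence, $o(v)$ exceeds the number of tokens that $v$ receives in the window by at most one.

Let $s(v)$ be the number of tokens that $v$ receives through insertions, pushes of new edges, and outward pushes of old edges, plus one if $v\in S$. Then
\begin{equation}
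\sum_vs(v)\le|S|+bm+N+U_{\mathrm{old}}.
\label{eq:sources}
\end{equation}
All other tokens reach $v$ over old edges that it owns. Let $O_v$ be the set of these edges, and let $u_e$ be the endpoint of an old edge $e$ that does not own it. For every vertex $v$, we have $o(v)\le s(v)+\sum_{e\in O_v}\varphi(u_e,e)$. Since $|O_v|\le\alpha$, every integer $r\ge1$ satisfies
\begin{equation}
\bigl(o(v)-\alpha r\bigr)^+\le s(v)+\sum_{e\in O_v}\bigl(\varphi(u_e,e)-r\bigr)^+.
\label{eq:local}
\end{equation}

\paragraph{Comparing traffic thresholds.}
Define
\[
T(r)=\sum_v\bigl(o(v)-\alpha r\bigr)^+,\qquad
Z=\sum_vs(v)+U_{\mathrm{old}}+2m,\qquad
C=\lfloor H/\alpha\rfloor.
\]
Sum \eqref{eq:local} over $v$, and apply \eqref{eq:rounds} and then \eqref{eq:events}. As $rH\ge\alpha Cr$, we obtain
\begin{equation}
T(r)\le\sum_vs(v)+\sum_u\bigl(a(u)-rH\bigr)^+\le Z+T(Cr).
\label{eq:recurrence}
\end{equation}
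For $r\ge b$, there is also a direct bound. An edge $e\in O_v$ has only $b$ tokens, so $\varphi(u_e,e)\le b+\varphi(v,e)$. Summing \eqref{eq:local} then gives
\[
T(r)\le\sum_vs(v)+U_{\mathrm{old}}\le Z.
\]
Since $C^k\ge b$, applying \eqref{eq:recurrence} $k$ times yields $T(1)\le kZ+T(C^k)\le(k+1)Z$.

\paragraph{Combining the estimates.}
By \eqref{eq:old}, \eqref{eq:new}, \eqref{eq:sources}, and $1\le\alpha\le\delta$,
\[
Z\le|S|+bm+N+2U_{\mathrm{old}}+2m
\le3\alpha|S|+\frac{4\delta A}{H}+6(f+1)bm.
\]
The first condition in \eqref{eq:parameters}, together with \eqref{eq:events}, gives $(k+1)\cdot4\delta A/H\le A/2\le P/2+m$. Therefore
\[
P=\sum_{v\in S}o(v)\le\alpha|S|+T(1)
\le4(k+1)\alpha|S|+\frac P2+7(k+1)(f+1)bm.
\]
Rearranging proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}

\begin{proof}
Consider an $h$-window with $h\ge bH$ and $2\le m\le n^2$ updates. The graph has an edge after every step of the window, so each update except possibly the last is followed by $K$ pushes inside the window. Thus
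\[
P\ge K(m-1)\ge Km/2=64(k+1)(f+1)bm.
\]
Comparing this with Lemma~\ref{lem:pushes} gives
\begin{equation}
\alpha|S|\ge6bm.
\label{eq:many}
\end{equation}

\paragraph{Windows are short.}
Every $h$-window with $h\ge bH$ contains fewer than $n^2$ updates. Otherwise, it has a prefix with exactly $n^2$ updates, and \eqref{eq:many} for that prefix contradicts $\alpha|S|\le n^2$.

\paragraph{Lowering the level lengthens the window.}
Let $h\ge bH+2\alpha$, and consider an $h$-window with $m\ge2$ updates. Let $m'$ be the number of updates in the $(h-2\alpha)$-window that ends at the same moment. We show that $m'\ge4m$.

Each $v\in S$ has load at least $h-1\ge(h-2\alpha)+\alpha$ just after its last push in the $h$-window. From then on, it loses tokens only through deletions, which remove at most $bm$ tokens in total. By \eqref{eq:many}, the loads at the end of the window satisfy
\[
\sum_v\bigl(\ell(v)-(h-2\alpha)\bigr)^+\ge\alpha|S|-bm\ge5bm.
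\]
Lemma~\ref{lem:window}, applied to the $(h-2\alpha)$-window, gives $bm'+1\ge5bm$. Hence, $m'\ge4m$.

\paragraph{The maximum load.}
Let $\lambda=\lceil\log n\rceil$, and suppose that at some moment a load is at least $bH+2\alpha\lambda+2b+1$. For $j=0,\dots,\lambda$, let $h_j=bH+2\alpha(\lambda-j)$, and let $m_j$ be the number of updates in the $h_j$-window ending at that moment.

Lemma~\ref{lem:window} gives $bm_0+1\ge2b+1$, so $m_0\ge2$. The preceding paragraph then gives $m_\lambda\ge2\cdot4^\lambda>n^2$. This is impossible, since $h_\lambda=bH$. Every load is therefore at most $bH+2\alpha\lambda+2b$. Multiplying by $2/b$ gives the stated bound on the out-degree.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:offline}}
\label{app:offline}

\begin{proof}[Proof of Lemma~\ref{lem:offline}]
Let $G_s$ be the graph after update $s$, for $0\le s\le m$. Fix an orientation of each $G_s$ with out-degree at most $\alpha$, and call it the \emph{snapshot at time $s$}. The \emph{lifetime} of an edge $e$ is the number of these graphs that contain it. Its \emph{scale} $j(e)\in\{0,\dots,J-1\}$ is the floor of the logarithm of its lifetime.

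\paragraph{Tails from snapshots.}
Let $e\in G_s$ and $0\le j\le j(e)$. Let $s^-$ be the largest multiple of $2^j$ that is at most $s$. If $e\in G_{s^-}$, define the \emph{$j$-tail} of $e$ at time $s$ to be its tail in the snapshot at time $s^-$. Otherwise, $e$ was inserted at a time in $(s^-,s]$ and has lifetime at least $2^j$, so it is present at time $s^-+2^j$. In this case, use the snapshot at that time. Two properties follow:
\begin{enumerate}
\item[(a)] For fixed $j$ and $s$, each vertex is the $j$-tail of at most $2\alpha$ edges.
\item[(b)] The $j$-tail of an edge can differ at times $s-1$ and $s$ only if $2^j$ divides $s$.
\end{enumerate}

For $0\le i\le p$, let $j_i(e)=B^i\lfloor j(e)/B^i\rfloor$. The \emph{level-$i$ tail} of $e$ is its $j_i(e)$-tail. Edges with the same value of $j_i$ form a \emph{level-$i$ block}. Each level-$(i+1)$ block is a union of at most $B$ level-$i$ blocks. Hence, (a) implies the following:
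\begin{enumerate}
\item[(c)] At any time, each vertex is the level-$i$ tail of at most $2\alpha B$ edges of any one level-$(i+1)$ block.
\end{enumerate}

\paragraph{The schedule.}
Order all edges by increasing lifetime, breaking ties by insertion time. Let $E_0(s)$ be the edge set of $G_s$. For $i=0,\dots,p-1$, each vertex $v$ considers the edges of $E_i(s)$ whose level-$i$ tail is $v$. It \emph{keeps} the first $6\alpha B$ of them, or all of them if there are fewer, and \emph{passes on} the rest. The edges passed on form $E_{i+1}(s)$.

Since $B^p\ge J$, there is only one level-$p$ block, so (c) shows that $E_p(s)$ is empty. Direct each edge out of the vertex that keeps it. The out-degree is at most $6p\alpha B$.

\paragraph{Changes of tails.}
Let $R_i$ be the number of pairs $(e,s)$ such that $e\in E_i(s-1)\cap E_i(s)$ and the level-$i$ tail of $e$ differs at times $s-1$ and $s$. The times at which $e$ is present include at most two multiples of $2^{j(e)}$. By (b), $R_0\le2m$.

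We next show that $R_{i+1}\le m$ for $0\le i<p$. Fix a time $s$ and the level-$(i+1)$ block with value $j$. Suppose that, at level $i$, a vertex $v$ passes on an edge of this block. Then $v$ keeps $6\alpha B$ earlier edges, all in blocks with value at most $j$. By (c), at most $4\alpha B$ of them lie in the blocks with values $j$ and $j-B^{i+1}$. The remaining kept edges, of which there are at least $2\alpha B$, have scale less than $j-B^{i+1}$. Their lifetimes are thus less than $2^{j-B}$.

By (c) again, $v$ passes on at most $2\alpha B$ edges of the fixed block. Different vertices keep different edges. The number of edges of this block in $E_{i+1}(s)$ is therefore at most the number of edges in $G_s$ with lifetime less than $2^{j-B}$. There are no such edges if $j\le B$. Otherwise, each was inserted by one of the last $2^{j-B}$ updates. In both cases, their number is at most $2^{j-B}$.

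By (b), only the at most $m/2^j$ times divisible by $2^j$ contribute to $R_{i+1}$ for this block. The block thus contributes at most $m2^{-B}$. There are at most $J\le2^B$ blocks, so $R_{i+1}\le m$.

\paragraph{Counting flips.}
Let $X_i(s)$ be the set of pairs $(e,v)$ such that $e\in E_i(s)$ and $v$ is its level-$i$ tail at time $s$. Define
\[
N_i=\sum_{s=1}^m|X_i(s)\mathbin{\triangle}X_i(s-1)|.
\]
Each update inserts or deletes one edge, so $N_0\le m+2R_0\le5m$.

Transform $X_i(s-1)$ into $X_i(s)$ by removing and then adding one pair at a time, applying the keeping rule after each operation. One operation changes the set of kept pairs by at most two elements, and the set of pairs passed on by at most one. Hence, edges enter or leave $E_{i+1}$ at most $N_i$ times in total. It follows that
\[
N_{i+1}\le N_i+2R_{i+1}\le N_i+2m,
\]
and so $N_i\le(5+2i)m$.

Finally, if an edge flips at time $s$, then the pair through which it was kept at time $s-1$ is no longer kept at that level. The total number of flips is therefore at most
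\[
\sum_{i=0}^{p-1}2N_i\le2p(p+4)m.\qedhere
\]
\end{proof}

\end{document}
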